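\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\title{All Loop Vacuum Energy in Non-parallel D-Branes\\ with Non-commuting Monodromies:\\ A Path Integral Formulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We compute the integrand of the bosonic string vacuum amplitude on an oriented world-sheet of any genus whose boundaries lie on flat D-branes with arbitrary dimensions, orientations, positions and constant fluxes. The monodromies need not commute. We also obtain sharp bounds on the dependence on the angles, valid at every loop order.
\end{abstract}

\section*{\large 1\quad Introduction}
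The force between two D-branes can be read off from the vacuum amplitude of the open strings that join them [1]. For branes at an angle this amplitude has long been known at one loop [2, 3], and it was derived from the path integral for two bosonic $\textrm{D}_1$-branes in [4]. At higher loops a world-sheet can touch three or more branes. The planar amplitudes were found for parallel branes in [5] and for magnetized or tilted branes in [6, 7, 8]; see [9] for the superstring. These works assume that the monodromy matrices commute, so that space-time splits into planes in each of which the twist is a phase. The assumption, which is stated as a restriction in [7, 8], already fails for three $\textrm{D}_1$-branes pointing in generic directions. Non-commuting rotations have been treated on the disc, for the classical part of a twist field correlator [10].

Here we remove this assumption and also allow any number of handles. The main result, Eq.~(\ref{main}), gives the normalized partition function on the whole moduli space. For planar world-sheets we make it explicit in Schottky variables, and we extend it to tori with non-commuting magnetic fluxes. For branes without flux we prove the sharp bounds (\ref{bounds}), and we show that the force and the torque between the two branes of [4] keep their signs at all orders.

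Several of the tools are borrowed. The reduction of a determinant to the boundary follows [11], and the Born--Infeld factor was first obtained from boundary modes in [12]. Describing a surface by the Taylor coefficients of its Green function is the idea of the operator formalism [13]. Determinants of the multiple scattering type are familiar from the Casimir effect [14], and expansions over loops with positive weights from the theory of Markov processes [15].

Section 2 describes the branes and the world-sheet. The path integral is evaluated in the subsections of section 3, and the results are collected and checked in section 4. Both the world-sheet and space-time are Euclidean, $D=26$ and $g=1/2\pi\alpha'$. A prime on a determinant means that zero eigenvalues are omitted, and an empty determinant equals one.

\section*{\large 2\quad Non-parallel Multi-Brane Set Up}
Let $\Sigma$ be a compact, connected, oriented surface with $h$ handles and $b\geq1$ boundary circles $C_j$. It contributes at $2h+b-1$ loops. We choose the Weyl gauge so that a collar of each $C_j$ is a flat cylinder $0\leq t\leq\epsilon$, $\theta\sim\theta+2\pi$, with $C_j$ at $t=0$ and holomorphic coordinate $w_j=e^{t+i\theta}$.

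The circle $C_j$ lies on the brane $y_j+V_j$, where $V_j\subset\mathbb R^D$ is any subspace. Let $\nu_j$ be its dimension, $P_j$ the orthogonal projector onto it, and $P_j^\perp=1-P_j$. The brane carries a constant real antisymmetric flux $F_j=P_jF_jP_j$. Several circles may lie on the same brane. The action and the boundary conditions are
\begin{equation}\label{action}
S=\frac g2\int_\Sigma|\nabla X|^2+\frac{ig}{2}\sum_j\oint_{C_j}X\cdot F_j\partial_\theta X\,d\theta ,
\end{equation}
\begin{equation}
P_j^\perp(X-y_j)=0,\qquad P_j(-\partial_tX+iF_j\partial_\theta X)=0\qquad\textrm{on }C_j .
\end{equation}
The reflection matrices
\begin{equation}
R_j=(1+F_j)(1-F_j)^{-1}P_j-P_j^\perp
\end{equation}
are orthogonal, and the monodromies are $R_j^{-1}R_l$. We shall need the space $U$ of directions common to all branes, of dimension $u$, and the space $K$ of momenta that the branes can exchange:
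\begin{equation}
U=\bigcap_jV_j,\qquad K=\Big\{(k_1,\dots,k_b):\ k_j\in V_j^\perp,\ \sum_jk_j=0\Big\}.
\end{equation}

Filling in the discs $|w_j|\leq1$ gives a closed surface $\hat\Sigma$ of genus $h$. Its Green function for neutral charge distributions is [16]
\begin{equation}\label{green}
G(z,z')=-\log|E(z,z')|+\pi\,\mathrm{Im}\!\int_{z'}^z\!\varpi\cdot(\mathrm{Im}\,\Omega)^{-1}\,\mathrm{Im}\!\int_{z'}^z\!\varpi ,
\end{equation}
where $E$ is the prime form, $\varpi$ are the normalized abelian differentials and $\Omega$ is the period matrix. For $z$ in disc $j$ and $z'$ in disc $l$, write $G=-\delta_{jl}\log|w-w'|+H_{jl}(w,w')$ in the coordinates of these discs. Let $H_{jn,lm}$ be the coefficient of $e^{in\theta-im\theta'}$ in $H_{jl}(e^{i\theta},e^{i\theta'})$, and define, for $n,m\neq0$,
\begin{equation}\label{data}
\bM_{jl}=H_{j0,l0},\qquad \bd_{jn,l}=\sqrt{2|n|}\,H_{jn,l0},\qquad \bS_{jn,lm}=2\sqrt{|nm|}\,H_{jn,lm}.
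\end{equation}
These matrices do not depend on the branes. Since $H$ is real, symmetric and analytic, $\bS$ is Hermitian and of trace class. Finally, $\bR$ is the unitary operator that multiplies the mode $(j,n)$ by $R_j$ if $n>0$ and by $R_j^{-1}$ if $n<0$.

\section*{\large 3\quad Vacuum Energy: Path Integral Formulation}
Put $X=X_c+\xi$, where $X_c$ is the classical solution. The fluctuation operator $\Delta$ is defined by the quadratic form
\begin{equation}\label{form}
\int_\Sigma|\nabla\xi|^2+i\sum_j\oint_{C_j}\bar\xi\cdot F_j\partial_\theta\xi\,d\theta,\qquad \xi|_{C_j}\in V_j\otimes\mathbb C .
\end{equation}
The boundary term is imaginary, and by the trace theorem it is bounded by a multiple of the bulk term. Hence $\Delta$ is sectorial. Both $\Delta$ and its adjoint have the constants in $U$ as null space. With zeta regularization the path integral is
\begin{equation}\label{Zdef}
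Z=\int DX\,e^{-S[X]}=\mathrm{Vol}(U)\Big(\frac{g|\Sigma|}{2\pi}\Big)^{u/2}({\det}'\Delta)^{-1/2}\,e^{-S[X_c]},
\end{equation}
where $|\Sigma|$ is the area and the square root is continued from $F=0$. For a given assignment of circles to branes, the vacuum amplitude is
\begin{equation}\label{amp}
\mathcal A=\int d\mu\;Z .
\end{equation}
The positive measure $d\mu$ on moduli space contains the ghosts, the string coupling and the symmetry factor. It does not depend on $V_j$, $y_j$ or $F_j$ [5, 17]. We define $z_N$ by writing the partition function of space-filling branes without flux as $z_N\,g^{D/2}\,\mathrm{Vol}(\mathbb R^D)$. Thus $z_N\,d\mu$ is the usual measure of the Neumann open string.

\section*{\small 3.1\quad Reduction to the Boundary}
Boundary functions are given the product $\langle f,\tilde f\rangle=\sum_j\oint\bar f\cdot\tilde f\,d\theta/2\pi$, and $P$, $F$ act on $C_j$ as $P_j$, $F_j$. For $\lambda\geq0$ let $\Pi f$ be the solution of $(-\nabla^2+\lambda)\Pi f=0$ with boundary value $f$, and let $\Lambda(\lambda)f=-\partial_t\Pi f|_{t=0}$. On the range of $P$ define
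\begin{equation}
Q(\lambda)=P(\Lambda(\lambda)+\Phi)P,\qquad Q_0(\lambda)=P(\omega+\Phi)P,
\end{equation}
where $\Phi=iF\partial_\theta=-nF$ and $\omega=\sqrt{\lambda+n^2}$ on the mode $e^{in\theta}$. Both are invertible for $\lambda>0$, because $\Phi$ is anti-Hermitian. Solving in the collars and matching at $t=\epsilon$ gives
\begin{equation}
\Lambda(\lambda)=\omega\coth\epsilon\omega-\frac{\omega}{\sinh\epsilon\omega}\big(\omega\coth\epsilon\omega+\Lambda_{in}(\lambda)\big)^{-1}\frac{\omega}{\sinh\epsilon\omega},
\end{equation}
where $\Lambda_{in}\geq0$ is the analogue of $\Lambda$ for $\Sigma$ without the collars. The middle factor has norm at most $\epsilon$. Therefore $Q_0^{-1}Q-1$ is of trace class, and it decays exponentially in $\sqrt\lambda$ together with its $\lambda$-derivatives.

Every allowed field is the sum of a field vanishing on the boundary and a field $\Pi f$ with $Pf=f$. The two parts are orthogonal for the form of $\Delta+\lambda$, which equals $2\pi\langle f,Qf\rangle$ on the second part. If $\Delta_D$ is the scalar Dirichlet Laplacian, acting on each component, it follows that
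\begin{equation}
(\Delta+\lambda)^{-1}-(\Delta_D+\lambda)^{-1}=\Pi\,(2\pi Q)^{-1}\,\Pi^\dagger .
\end{equation}
Green's identity gives $\Pi^\dagger\Pi=2\pi\,\partial_\lambda\Lambda$. The trace of the right side is thus
\begin{equation}\label{trace}
\Tr\,Q^{-1}\partial_\lambda Q=\frac12\sum_{j,\beta}\sum_{n\in\mathbb Z}\frac1{\lambda+n^2(1+\chi_{j\beta}^2)}+\partial_\lambda\log\det(Q_0^{-1}Q),
\end{equation}
where $i\chi_{j\beta}$, $\beta=1,\dots,\nu_j$, are the eigenvalues of $F_j$ on $V_j$. The first term is $\Tr\,Q_0^{-1}\partial_\lambda Q_0$; we used that the spectrum of $F_j$ is symmetric under a change of sign.

Now fix $\lambda_0>0$ and apply
\[
A^{-s}=\frac{\sin\pi s}{\pi(1-s)}\int_0^\infty d\lambda\,\lambda^{1-s}(A+\lambda)^{-2},\qquad 1<\mathrm{Re}\,s<2,
\]
to $A=\Delta+\lambda_0$ and $A=\Delta_D+\lambda_0$. The first term of (\ref{trace}) contributes
\[
\frac12\sum_{j,\beta,n}\big(\lambda_0+n^2(1+\chi_{j\beta}^2)\big)^{-s}
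\]
to the difference of the two zeta functions. For each $j,\beta$ this is half the zeta function of a massive field on a circle. The contribution of the second term is analytic for $\mathrm{Re}\,s<2$. For $\mathrm{Re}\,s<1$ a partial integration turns it into
\[
\frac{\sin\pi s}{\pi}\int_0^\infty d\lambda\,\lambda^{-s}\,\partial_\lambda\log\det(Q_0^{-1}Q)(\lambda_0+\lambda).
\]
Taking the derivative at $s=0$, we obtain
\begin{equation}\label{massive}
\frac{\det(\Delta+\lambda_0)}{\det(\Delta_D+\lambda_0)^D}=\det(Q_0^{-1}Q)(\lambda_0)\prod_{j,\beta}2\sinh\frac{\pi\sqrt{\lambda_0}}{\sqrt{1+\chi_{j\beta}^2}} .
\end{equation}

Let $\lambda_0\to0$. On the modes $n=0$ we have $Q_0=\sqrt{\lambda_0}$, which cancels the factors $\sqrt{\lambda_0}$ from the product. Let $\hat Q_0$ be $Q_0(0)$ with its $n=0$ block replaced by the identity. Write $\Lambda=\Lambda(0)$, let $\iota$ be the function equal to one on all circles, and put $v=\iota/b$.

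The operator $Q(0)$ and its adjoint have the null space $\iota\otimes U$. To leading order, the determinant of a perturbation of $Q(0)$ therefore depends only on the matrix elements of the perturbation on this space. Since $\langle\iota,\partial_\lambda\Lambda(0)\iota\rangle=|\Sigma|/2\pi$ and $\langle\iota,v\rangle=1$, we may trade the mass for the perturbation $\kappa^{-1}vv^\dagger$. With $Q_\kappa=P(\Lambda+\kappa^{-1}vv^\dagger+\Phi)P$ this gives
\begin{equation}\label{reduced}
{\det}'\Delta=(\det\Delta_D)^D\Big(\frac{|\Sigma|}{2\pi}\Big)^u\prod_j\frac{(2\pi)^{\nu_j}}{\det(1+F_j)}\;\lim_{\kappa\to\infty}\kappa^u\det(\hat Q_0^{-1}Q_\kappa).
\end{equation}

\section*{\small 3.2\quad Mixed Boundary Conditions}
Let $N=|n|$, which plays the role of $\Lambda$ for the discs. A neutral charge density $\rho$ on the circles produces on them the potential $\cG\rho$, where $\cG=H+(2N)^{-1}$ and the last term acts only on $n\neq0$. The normal derivative of the potential jumps by $\rho$, so $(\Lambda+N)\cG\rho=\rho$. Since $(\Lambda+N)\iota=0$, it follows that
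\begin{equation}
\cG_\kappa\equiv(1-\iota v^\dagger)\,\cG\,(1-v\iota^\dagger)+\kappa\,\iota\iota^\dagger=(\Lambda+N+\kappa^{-1}vv^\dagger)^{-1}.
\end{equation}
Multiply the modes $n\neq0$ of boundary values by $\sqrt{2|n|}$, and divide those of charges by the same factor. Then $N$ becomes $\frac12$ and $\Phi$ becomes $\frac12\varphi$, where $\varphi=-\mathrm{sgn}(n)F$. In blocks $n=0$ and $n\neq0$,
\begin{equation}
\cG_\kappa=\begin{pmatrix}\tilde\bM+\kappa\,\iota\iota^\dagger&\tilde\bd^\dagger\\ \tilde\bd&1+\bS\end{pmatrix},\qquad \bR=(1-\varphi)(1+\varphi)^{-1}P-P^\perp ,
\end{equation}
with $\tilde\bd=\bd(1-v\iota^\dagger)$ and $\tilde\bM=(1-\iota v^\dagger)\bM(1-v\iota^\dagger)$. The tildes may be dropped between neutral vectors.

By the Schur complement formula, $(1+\bS)^{-1}-\frac12$ is the positive form $\Lambda+\kappa^{-1}vv^\dagger$ minimized over the modes $n=0$. Hence $-1<\bS<1$, and since $\bS$ is compact,
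\begin{equation}\label{norm}
\|\bR\bS\|=\|\bS\|<1
\end{equation}
at every point of moduli space.

Let $J$ equal $1$ on the modes $n=0$ and $P^\perp+2(1+\varphi)^{-1}P$ on the others. Consider
\[
\mathcal B=J\Big(P^\perp+P\big[\cG_\kappa^{-1}-\tfrac12(1-\varphi)\big]\Big),
\]
where $\frac12(1-\varphi)$ acts only on $n\neq0$. This operator is triangular with respect to $P$ and $P^\perp$, with diagonal blocks $\hat Q_0^{-1}Q_\kappa$ and $1$. Direct multiplication gives
\begin{equation}\label{key}
\mathcal B\,\cG_\kappa=\begin{pmatrix}P+P^\perp(\tilde\bM+\kappa\,\iota\iota^\dagger)&P^\perp\tilde\bd^\dagger\\ -\bR\tilde\bd&1-\bR\bS\end{pmatrix}.
\end{equation}
No matrices belonging to different branes were commuted in this step. Define the $bD\times bD$ matrix
\begin{equation}\label{calM}
\cM=\bM+\bd^\dagger(1-\bR\bS)^{-1}\bR\,\bd ,
\end{equation}
and let $\cM_K$ be its compression to $K$. The determinant of (\ref{key}) is $\det(1-\bR\bS)$ times the determinant of $\tilde\cM+\kappa\,\iota\iota^\dagger$ compressed to $\bigoplus_jV_j^\perp$, where $\tilde\cM$ is built from $\tilde\bM$ and $\tilde\bd$.

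On that space $\iota\iota^\dagger$ is the form $|\sum_jk_j|^2$. Its null space is $K$, and its $D-u$ non-zero eigenvalues are those of $\sum_jP_j^\perp$. For large $\kappa$ the second factor is therefore
\[
\kappa^{D-u}\Big({\det}'\big(\textstyle\sum_jP_j^\perp\big)\det\cM_K+o(1)\Big).
\]
The scalar determinant $\det\cG_\kappa^{-1}$ is affine in $1/\kappa$ and vanishes at $1/\kappa=0$. Thus $\det\cG_\kappa=\kappa\,c_\Sigma$, with $c_\Sigma$ independent of the branes. The powers of $\kappa$ cancel in (\ref{reduced}), and
\begin{equation}\label{det}
{\det}'\Delta=\Big(\frac{\det\Delta_D}{c_\Sigma}\Big)^D\Big(\frac{|\Sigma|}{2\pi}\Big)^u\prod_j\frac{(2\pi)^{\nu_j}}{\det(1+F_j)}\;\det(1-\bR\bS)\,{\det}'\Big(\sum_jP_j^\perp\Big)\det\cM_K .
\end{equation}
In particular $\cM_K$ is invertible.

We turn to the classical action. Let $(\cdot,\cdot)$ be the boundary product without complex conjugation, and let $f$ be the boundary value of $X_c$. Then $S[X_c]=\pi g\,(f,(\Lambda+\Phi)f)$. Denote the $n=0$ and $n\neq0$ parts of $f$ by $x$ and $f'$, and those of the neutral density $\rho=(\Lambda+N)f$ by $k$ and $\rho'$. Since $f=\cG\rho+\mathrm{const}$,
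\begin{equation}\label{modes}
x=\bM k+\bd^\dagger\rho'+\mathrm{const},\qquad f'=\rho'+\bS\rho'+\bd k .
\end{equation}
For $n\neq0$ the boundary conditions are $P^\perp f'=0$ and $P\big(\rho'-\frac12(1-\varphi)f'\big)=0$. Together they say that $\rho'=\bR(\bS\rho'+\bd k)$, and so $x=\cM k+\mathrm{const}$.

For $n=0$ they are $Pk=0$ and $P^\perp(x-y)=0$. Thus $k\in K$ and $\cM_Kk=y_K$, where $y_K$ is the orthogonal projection of $(y_1,\dots,y_b)$ onto $K$. The modes $n\neq0$ drop out of the action by their boundary conditions, which leaves
\begin{equation}\label{Scl}
S[X_c]=\pi g\;y\cdot k=\pi g\;y_K\cdot\cM_K^{-1}y_K .
\end{equation}

\section*{\small 3.3\quad Planar World-Sheets}
For $h=0$, Koebe's theorem lets us take $\Sigma$ to be the Riemann sphere without $b$ disjoint discs $|z-z_j|<r_j$. We put $w_j=(z-z_j)/r_j$ and use $G=-\log|z-z'|$. This differs from (\ref{green}) by a function of $z$ plus a function of $z'$, which changes neither $\bS$ nor $\cM_K$. Then $\bM_{jj}=-\log r_j$ and $\bM_{jl}=-\log|z_j-z_l|$ for $j\neq l$.

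Let $\sigma_j(z)=z_j+r_j^2/(\bar z-\bar z_j)$ be the reflection in $C_j$. Identify the modes $n>0$ and $n<0$ on $C_j$ with holomorphic and antiholomorphic functions on disc $j$, modulo constants. If $f$ is such a function on disc $l$, then $f\circ\sigma_l$ is the harmonic function outside this disc with the same boundary values. So, up to the rescaling of the modes, $\bS_{jl}f=f\circ\sigma_l$ for $j\neq l$, while $\bS_{jj}=0$. As $\bS$ exchanges the two types of functions, the odd powers of $\bR\bS$ are traceless.

The even words in the $\sigma_j$ form a Schottky group. For a cyclically reduced word $\gamma=\sigma_{j_1}\cdots\sigma_{j_{2m}}$ let $q_\gamma$ be its multiplier, $|q_\gamma|<1$, and let
\begin{equation}
O_\gamma=R_{j_1}^{-1}R_{j_2}\cdots R_{j_{2m-1}}^{-1}R_{j_{2m}} .
\end{equation}
The product $\bS_{j_1j_2}\cdots\bS_{j_{2m}j_1}$ is composition with $\sigma_{j_1}\gamma^{-1}\sigma_{j_1}$. This map sends disc $j_1$ strictly into itself and has multiplier $\bar q_\gamma$. On antiholomorphic functions modulo constants its eigenvalues are thus $q_\gamma^n$, $n\geq1$, and the accompanying space-time matrix is $O_\gamma$. The holomorphic functions give the same terms with the word shifted cyclically by one letter. Hence
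\begin{equation}\label{series}
\log\det(1-\bR\bS)=-\sum_{m=1}^\infty\frac1m\sum_{|\gamma|=2m}\frac{q_\gamma}{1-q_\gamma}\,\tr\,O_\gamma ,
\end{equation}
where the inner sum is over cyclically reduced words.

Next, a unit charge at $z_l$ produces the wave $-\frac12\log(z-z_l)+\mathrm{c.c.}$ in the other discs. Each reflection composes it with some $\sigma_i$ and subtracts the value at infinity, and $\bd^\dagger$ evaluates the result at the centres of the other discs. Expanding (\ref{calM}) gives
\begin{equation}\label{poincare}
\cM_{jl}=\bM_{jl}-\frac12\sum_{m=1}^\infty\sum_{i_1,\dots,i_m}\Big[(\cdots R_{i_3}R_{i_2}^{-1}R_{i_1})\,\mathcal L+(\cdots R_{i_3}^{-1}R_{i_2}R_{i_1}^{-1})\,\bar{\mathcal L}\,\Big],
\end{equation}
\[
\mathcal L=\log\frac{\sigma_{i_1}\cdots\sigma_{i_m}(z_j)-z_l}{\sigma_{i_1}\cdots\sigma_{i_m}(\infty)-z_l}.
\]
Neighbouring labels in $l,i_1,\dots,i_m,j$ are distinct, and the logarithm is the principal one. By (\ref{norm}), the sums over $m$ in (\ref{series}) and (\ref{poincare}) converge geometrically on the whole moduli space.

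If the limit set of the Schottky group has dimension less than one, (\ref{series}) converges absolutely term by term. Grouping the words into powers of primitive classes then gives
\begin{equation}\label{product}
\det(1-\bR\bS)^{1/2}={\prod_\gamma}'\prod_{n=1}^\infty\det(1-q_\gamma^nO_\gamma),
\end{equation}
where the product is over primitive conjugacy classes and $\gamma$, $\gamma^{-1}$ are counted once. The condition always holds for $b=3$. Indeed the three circles have a common orthogonal circle, so the group is Fuchsian of the second kind, and such finitely generated groups have dimension less than one [18].

\section*{\small 3.4\quad Winding Sectors on a Magnetized Torus}
Let the target be a flat torus and let the branes be space-filling and singly wrapped, as in [7], but with arbitrary quantized fluxes. The last term of (\ref{action}) is replaced by $i\Theta[X]$. Here $\Theta$, defined modulo $2\pi$, is the sum of the Kalb--Ramond flux through $\Sigma$ and the boundary holonomies, and $F_j$ is the gauge invariant field strength. For single valued $\xi$,
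\[
\Theta[X_0+\xi]=\Theta[X_0]+g\sum_j\oint\xi\cdot F_j\partial_\theta\big(X_0+\tfrac12\xi\big)\,d\theta .
\]
In each homotopy class choose $X_0$ harmonic on $\hat\Sigma$ away from the centres of the discs, with $X_0-m_j\theta$ regular in disc $j$. The vector $2\pi m_j$ is the winding of $C_j$. Such a map is a combination of abelian integrals of the first and third kinds, and for $h=0$ it is $\sum_lm_l\arg(z-z_l)$. Let $\psi$ be the $n\neq0$ part of $X_0-m_j\theta$ on the circles.

The quadratic part of the action is again (\ref{form}), so the determinant is unchanged. For harmonic $\xi$ with boundary value $f$,
\[
S[X_0+\xi]-S[X_0]=\pi g\Big[(f,(\Lambda+\Phi)f)-2(f,(N-\Phi)\psi)+2i\sum_jx_j\cdot F_jm_j\Big].
\]
The integral over the constant mode gives the volume of the torus if $\sum_jF_jm_j=0$, and zero otherwise. In the rescaled modes, the stationary point satisfies $k_j=-iF_jm_j$ and $\rho'=\frac12(1-\varphi)(f'+\psi)$. By (\ref{modes}) this means $\rho'=(1-\bR\bS)^{-1}\bR(\psi+\bd k)$. The stationary value of the bracket is half of its linear part, which gives
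\begin{equation}\label{Sw}
S_w=S[X_0]+\pi g\Big[\tfrac12\big(\psi,(1-\varphi)\psi\big)-k\cdot\bM k-\big(\psi+\bd k,\,(1-\bR\bS)^{-1}\bR\,(\psi+\bd k)\big)\Big].
\end{equation}

The sum of $e^{-S_w}$ over the classes converges absolutely. To see this, expand the action around the map of least energy in the class. The linear term is then imaginary, and it adds a quantity with non-negative real part, because $Q(0)^{-1}$ has non-negative Hermitian part. So $\mathrm{Re}\,S_w$ is at least the least energy, which is a positive definite quadratic form on the lattice of classes.

\section*{\small 3.5\quad Branes without Flux}
Return to $\mathbb R^D$ and set $F=0$. Let $\Sigma$ touch $n_B\geq2$ branes, and let $\mathcal C_A$ be the union of the circles on brane $A$. Suppose that $V_A=U\oplus V_A'$ is an orthogonal sum with $\dim V'_A=p\geq1$. Suppose also that all principal angles between different $V'_A$ are at least $\alpha>0$. In terms of the projectors this means $\|P'_AP'_B\|\leq c=\cos\alpha$ for $A\neq B$.

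Split $\Lambda$ into blocks $\Lambda_{AB}$, and let $\Lambda_d$ be its block diagonal part, which is strictly positive. Put $W=1-\Lambda_d^{-1}\Lambda$, so that $W_{AA}=0$. For $A\neq B$, consider the harmonic function that equals $f$ on $\mathcal C_B$, obeys the Neumann condition on $\mathcal C_A$, and vanishes on the remaining circles. Its value on $\mathcal C_A$ is $W_{AB}f$. Thus $W$ is conformally invariant. By the maximum principle and Hopf's lemma, $W_{AB}$ has a smooth, strictly positive kernel, and so
\begin{equation}
w(A_1,\dots,A_m)\equiv\Tr\,W_{A_1A_2}W_{A_2A_3}\cdots W_{A_mA_1}>0
\end{equation}
whenever cyclic neighbours are distinct. Since $W\iota=\iota$, the spectrum lies in the unit disc. Moreover $W$ is similar to the Hermitian trace class operator $\tilde W=1-\Lambda_d^{-1/2}\Lambda\Lambda_d^{-1/2}$, for which the eigenvalue $1$ is simple.

The directions in $U$ decouple. In $U^\perp$ there are no zero modes, and the operator in (\ref{reduced}) factorizes as $P'\Lambda P'=\Lambda_d(1-P'WP')$ on the range of $P'$. The first factor contributes the $p$-th power of a scalar determinant, which does not depend on the orientations. Therefore
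\begin{equation}\label{Xi}
Z=Z_\perp\,\Xi\,e^{-S[X_c]},\qquad \Xi=\det(1-P'WP')^{-1/2},
\end{equation}
where $Z_\perp$ is independent of the orientations and positions of the branes, and
\begin{equation}\label{loops}
\log\Xi=\sum_{m=2}^\infty\frac1{2m}\sum_{A_1,\dots,A_m}w(A_1,\dots,A_m)\;\tr\,(P'_{A_1}\cdots P'_{A_m}).
\end{equation}
To control this series, choose isometries $I_A:\mathbb R^p\to V'_A$ and put $G_{AB}=I_A^{\rm t}I_B$. The last trace is $\tr(G_{A_1A_2}\cdots G_{A_mA_1})$, whose modulus is at most $p\,c^m$. So (\ref{loops}) converges absolutely, and
\[
\log\Xi\leq p\sum_m\frac{c^m}{2m}\Tr\,W^m=-\frac p2\log\det(1-cW).
\]

Since all weights are positive, equality requires every trace to equal $p\,c^m$. For $c>0$, the words of length two force each $G_{AB}/c$ to be orthogonal. We may then choose the $I_A$ so that $G_{1A}=c\,\mathbf 1$, and the words $(1,A,B)$ force $G_{AB}=c\,\mathbf 1$ for all $A\neq B$. This condition is also sufficient. It can be realized whenever $n_Bp\leq D-u$, because the resulting Gram matrix is positive definite.

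For a lower bound, note that $P'\tilde WP'$ is Hermitian and traceless, with eigenvalues $\tau<1$. Hence $2\log\Xi=\sum(-\log(1-\tau)-\tau)\geq0$. Equality holds only if $P'\tilde WP'=0$, that is, if the $V'_A$ are mutually orthogonal.

\section*{\large 4\quad Final Result for Vacuum Amplitude}
Insert (\ref{det}) and (\ref{Scl}) into (\ref{Zdef}), and eliminate $\det\Delta_D/c_\Sigma$ by applying the same formula to space-filling branes. For every genus, every number of boundaries and every set of branes described in section 2, the integrand of (\ref{amp}) is
\begin{align}\label{main}
Z={}&z_N\,\mathrm{Vol}(U)\,g^{u/2}\prod_{j=1}^b(2\pi)^{(D-\nu_j)/2}\sqrt{\det(1+F_j)}\nonumber\\
&\times\left[\frac{\det(1-\bS)^D}{\det(1-\bR\bS)\,{\det}'\big(\sum_jP_j^\perp\big)\,\det\cM_K}\right]^{1/2}\exp\big(-\pi g\,y_K\cdot\cM_K^{-1}y_K\big).
\end{align}
Here $\det(1-\bS)$ carries no space-time indices. For $h=0$ the ingredients are given by (\ref{series})--(\ref{product}), and the measure $z_N\,d\mu$ is given in Schottky variables in [5]. On a magnetized torus $K=0$, $\mathrm{Vol}(U)$ is the volume of the torus, and the exponential is replaced by $\sum e^{-S_w}$, summed over the classes with $\sum_jF_jm_j=0$.

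For $h=0$ and space-filling branes in $\mathbb R^D$ with commuting fluxes, (\ref{main}) and (\ref{product}) reduce to Eqs.~(3.3) and (3.4) of [7]. On the disc, (\ref{main}) gives the Born--Infeld factor and the known ratio $\sqrt{2\pi/g}=2\pi\sqrt{\alpha'}$ of neighbouring tensions.

As a further check, take the two $\textrm{D}_1$-branes of [4], with angle $\alpha=\pi a$, separation $Y$ and time interval $T$, on an annulus of length $L$. Then $\bd=0$, and $\bS$ exchanges the circles with the factor $e^{-|n|L}$. Also $\dim K=23$, $\cM_K=L/2$ and ${\det}'(P_1^\perp+P_2^\perp)=2^{23}\sin^2\alpha$. With $\tilde q=e^{-2L}$,
\[
Z=\frac{z_NT\sqrt g\,(2\pi)^{24}}{L^{23/2}\sin\alpha}\,e^{-\pi gY^2/L}\prod_{n=1}^\infty\frac{(1-\tilde q^n)^2}{|1-\tilde q^ne^{2i\alpha}|^2}.
\]
Put $s=2\pi^2/L$ and $q=e^{-s}$. Then $z_N=(2s)^{-13}\eta(q)^{-26}$ and $d\mu=\eta(q)^2ds/s$. The modular transformation of $\theta_1/\eta$ gives
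\[
d\mu\,Z=T\,\frac{ds}s\sqrt{\frac g{2s}}\;\frac{q^{\frac{gY^2}{2\pi}-1+\frac a2(1-a)}}{1-q^a}\prod_{n=1}^\infty(1-q^n)^{-22}(1-q^{n+a})^{-1}(1-q^{n-a})^{-1},
\]
which is the result of [4], including its normalization.

The first case with non-commuting monodromies is that of three static $\textrm{D}_1$-branes $B_j$ at $h=0$, $b=3$. Let their spatial directions $\mathbf n_j$ make non-zero angles $\alpha_{jl}$, and scale the three radii to zero. Then $\bS$ and $\cM-\bM$ are $O(r^2)$. On neutral vectors $k\cdot\bM k=\sum_j\ell_j|k_j|^2$, where
\[
\ell_1=\log\frac{|z_1-z_2||z_1-z_3|}{r_1|z_2-z_3|}
\]
and cyclically. Computing $\det(\mathrm{diag}\,\ell_j+\kappa\,\iota\iota^\dagger)$ on $\bigoplus_jV_j^\perp$ at large $\kappa$ in two ways shows that ${\det}'(\sum_jP_j^\perp)\det\bM_K=\prod_j\ell_j^{24}\,{\det}'(\sum_jP_j^\perp/\ell_j)$. With $\xi_j=\ell_j^{-1}/\sum_l\ell_l^{-1}$ we find, up to relative corrections $O(r^2)$,
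\begin{equation}
Z=\frac{z_NT\sqrt g\,(2\pi)^{36}}{(\ell_1\ell_2\ell_3)^{12}\big(\sum_j\ell_j^{-1}\big)^{25/2}}\;
\frac{\exp\big(-\pi g\min_X\sum_j\mathrm{dist}(X,B_j)^2/\ell_j\big)}{\big[\sum_{j<l}\xi_j\xi_l\sin^2\alpha_{jl}-\xi_1\xi_2\xi_3\det(\mathbf n_j\cdot\mathbf n_l)\big]^{1/2}} .
\end{equation}
The Gram determinant in the denominator vanishes exactly for coplanar directions, which is the case covered by commuting twists.

For the branes of section 3.5 we have proved that, on every world-sheet,
\begin{equation}\label{bounds}
1\;\leq\;\Xi\;\leq\;\det(1-W\cos\alpha)^{-p/2}.
\end{equation}
The lower bound is attained exactly for mutually orthogonal branes. The upper bound is attained exactly when the $V'_A$ have orthonormal bases $\mathbf n_{Ai}$ with $\mathbf n_{Ai}\cdot\mathbf n_{Bi'}=\delta_{ii'}\cos\alpha$ for $A\neq B$. Furthermore $S[X_c]\geq0$, with equality exactly when the branes share a point.

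In particular, among $n_B\leq25$ static $\textrm{D}_1$-branes with all angles at least $\alpha$, the same configuration maximizes $Z$ at every order and every point of moduli space. It consists of lines through one point with $\mathbf n_A\cdot\mathbf n_B=\cos\alpha$. For $n_B\geq3$ and $\alpha<\pi/2$ its monodromies are rotations by $2\alpha$ in different planes that share a line, so they do not commute.

Finally, take the two branes of [4] again, now with any number of handles and of circles on each brane. Then $\Xi^{-2}=\det(1-\cos^2\!\alpha\;W_{12}W_{21})$. The operator $W_{12}W_{21}$ is similar to $\tilde W_{12}\tilde W_{12}^\dagger$, so its spectrum consists of the simple eigenvalue $1$ and a summable sequence $0\leq\tau_k<1$. Therefore
\begin{equation}\label{two}
Z(\alpha,Y)=Z(\pi/2,0)\;\frac{e^{-\frac12g\,\mathrm{cap}\,Y^2}}{\sin\alpha}\prod_{k=1}^\infty\big(1-\tau_k\cos^2\alpha\big)^{-1/2},
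\end{equation}
where $\mathrm{cap}$ is the Dirichlet integral of the harmonic function equal to $0$ on $\mathcal C_1$ and to $1$ on $\mathcal C_2$. On the annulus, $\mathrm{cap}=2\pi/L$ and the $\tau_k$ are the numbers $1/\cosh^2nL$, each taken twice. Expression (\ref{two}) decreases strictly with $Y$ and with $\alpha\in(0,\pi/2]$. Since the energy is $-\mathcal A/T$ and $d\mu$ is positive, every world-sheet that touches both branes contributes an attractive force and a torque that tends to align them.

As at one loop, the integral (\ref{amp}) diverges at the boundary of moduli space in the bosonic theory. Our formulas and inequalities are statements about the integrand, and they pass to $\mathcal A$ for any cutoff that is independent of the branes. We have not treated the superstring or multiply wrapped branes, nor transformed the multi-loop result to the open string channel.

\section*{\large References}
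\noindent
[1] J. Polchinski, Phys. Rev. Lett. \textbf{75} (1995) 4724.\\{}
[2] M. Berkooz, M. R. Douglas and R. G. Leigh, Nucl. Phys. \textbf{B480} (1996) 265.\\{}
[3] H. Arfaei and M. M. Sheikh-Jabbari, Phys. Lett. \textbf{B394} (1997) 288.\\{}
[4] A. Jahan, \emph{One Loop Vacuum Energy in Non-parallel $\textrm{D}_1$-Branes: A Path Integral Formulation}, arXiv preprint (November 2009).\\{}
[5] M. Frau, I. Pesando, S. Sciuto, A. Lerda and R. Russo, arXiv:hep-th/9702037.\\{}
[6] R. Russo and S. Sciuto, arXiv:hep-th/0306129 and hep-th/0312205.\\{}
[7] R. Russo and S. Sciuto, arXiv:hep-th/0701292.\\{}
[8] D. Du\`o, R. Russo and S. Sciuto, arXiv:0709.1805.\\{}
[9] L. Magnea, S. Playle, R. Russo and S. Sciuto, arXiv:1305.6631 and 1503.05182.\\{}
[10] I. Pesando, Nucl. Phys. \textbf{B910} (2016) 618; R. Finotello and I. Pesando, arXiv:1812.04643.\\{}
[11] R. Forman, Invent. Math. \textbf{88} (1987) 447; D. Burghelea, L. Friedlander and T. Kappeler, J. Funct. Anal. \textbf{107} (1992) 34.\\{}
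[12] E. S. Fradkin and A. A. Tseytlin, Phys. Lett. \textbf{B163} (1985) 123.\\{}
[13] L. Alvarez-Gaum\'e, C. Gomez, G. Moore and C. Vafa, Nucl. Phys. \textbf{B303} (1988) 455.\\{}
[14] T. Emig, N. Graham, R. L. Jaffe and M. Kardar, arXiv:0707.1862 and 0710.3084.\\{}
[15] Y. Le Jan, arXiv:math/0612112; J. Dub\'edat, arXiv:0712.3018.\\{}
[16] E. D'Hoker and D. H. Phong, Rev. Mod. Phys. \textbf{60} (1988) 917.\\{}
[17] O. Alvarez, Nucl. Phys. \textbf{B216} (1983) 125.\\{}
[18] A. F. Beardon, Acta Math. \textbf{127} (1971) 221; S. J. Patterson, Acta Math. \textbf{136} (1976) 241.

\end{document}
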